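\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\poly}{\mathsf{poly}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\SG}{\mathscr{S}^{\tau}_{k}}
\newcommand{\torso}[1]{G\langle #1\rangle}

\title{Excluding surfaces as minors by free cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Graph Minor Structure Theorem builds every $H$-minor-free graph from pieces that are almost embeddable in surfaces in which $H$ cannot be embedded. Kawarabayashi, Thomas, and Wollan obtained bounds $2^{\poly(|V(H)|)}$ by allowing all surfaces of Euler genus $\mathcal{O}(|V(H)|^2)$. Starting from their work, Thilikos and Wiederrecht restored the tight condition on the surface with bounds of the same form. That argument, like the later one of Gorsky, Seweryn, and Wiederrecht, rests on the minor-universal graphs of Gavoille and Hilaire, and through them on bounds for joint crossing numbers.

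We give a short proof that needs neither. We record an embedding of $H$ as a word, turn this word into a product of commutators and squares by three identities in a free group, and write the product on the handles and crosscaps of a grid. The cancellation of the letters then routes the edges of $H$.
\end{abstract}

\noindent\textbf{Keywords:} Graph minor, Structure theorem, Euler genus, Minor-universal graph, Free group.

\section{Introduction}\label{sec:intro}

A graph $H$ is a \emph{minor} of a graph $G$ if contracting edges in some subgraph of $G$ produces $H$. Robertson and Seymour described the graphs without an $H$-minor in terms of two notions, which we recall first. A graph $G$ is \emph{$a$-almost embeddable} in a surface $\Sigma$ \emph{with breadth $b$} if there are an \emph{apex set} $A$ of at most $a$ vertices, subgraphs with $G-A=G_0\cup G_1\cup\dots\cup G_b$, and closed disks $\Delta_1,\dots,\Delta_b\subseteq\Sigma$ with disjoint interiors, such that
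\begin{enumerate}
\item $G_0$ is embedded in $\Sigma$ and meets each $\Delta_i$ precisely in $V(G_0)\cap V(G_i)$, which lies on the boundary of $\Delta_i$, and
\item the \emph{vortices} $G_1,\dots,G_b$ share no vertices outside $G_0$, and each $G_i$ has a path decomposition of width at most $a$ whose $j$th bag contains the $j$th vertex around the boundary of $\Delta_i$.
\end{enumerate}
A \emph{clique sum of order $s$} glues two graphs along cliques of size $s$ and may delete edges of the common clique.

\begin{proposition}[Graph Minor Structure Theorem \cite{RS16}]\label{prop:gmst}
For every non-planar graph $H$ there is an integer $a$ such that every $H$-minor-free graph arises by clique sums from graphs that are $a$-almost embeddable, with breadth at most $a$, in surfaces in which $H$ cannot be embedded.
\end{proposition}

Write $t=|V(H)|$. The original proof gives no explicit value for $a$. Kawarabayashi, Thomas, and Wollan \cite{KTW} showed that $a\in2^{\poly(t)}$ suffices if the surfaces are only required to have Euler genus $\mathcal{O}(t^2)$. They also derived the tight condition on the surfaces, but without explicit bounds. Thilikos and Wiederrecht \cite{TW} achieved both at once, and Gorsky, Seweryn, and Wiederrecht \cite{GSW} then made the bounds polynomial. Hajiaghayi and JafariRaviz \cite{HJ} construct the decomposition in almost linear time, with computable bounds.

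\paragraph{Local structure theorems.}
Each of these results comes from a local version, which describes the one summand that carries a given large wall $W$. A model of $H$ is \emph{grasped} by $W$ if each branch set contains many intersections of rows and columns of $W$, and a \emph{simplification} of $W$ is a wall of the same order obtained by contracting edges (see Section~\ref{sec:tools}). The main theorem of \cite{TW} is the following.

\begin{theorem}\label{thm:main}
There are functions $f,R\colon\mathbb{N}\to\mathbb{N}$ with $f(t),R(t)\in2^{\poly(t)}$ such that, for every graph $H$ on $t$ vertices and every $R(t)$-wall $W$ in a graph $G$, either
\begin{enumerate}
\item $W$ grasps a model of $H$, or
\item $G$ arises from a graph $G_W$ by clique sums of order less than $R(t)$ with further graphs, where $G_W$ contains a simplification of $W$ and is $f(t)$-almost embeddable, with breadth at most $2t^2$, in a surface \textbf{in which $H$ cannot be embedded}.
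\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.4]{TW} with the bounds that are proved there. The wording in the introduction of \cite{TW} differs in two respects. First, it gives $t^2$ as the bound on the number and the width of the vortices, as it also does when quoting \cite{KTW}. The proof \cite[Lemma~6.5]{TW} inherits from \cite{KTW} the bounds $2t^2$ and $2^{\poly(t)}$, and so does ours; for fewer than $t^2$ vortices see Remark~\ref{rem:gsw}. Second, it asks the further summands to be $H$-minor-free. This cannot be required: take $H=K_5$, and let $G$ be the disjoint union of $W$ and a very large clique. We bound the order of the clique sums instead, which places $W$ on the side of $G_W$ in each of them.

\subsection{Our contribution}

We give a short proof of Theorem~\ref{thm:main}. The starting point is that of \cite{TW}: the structure theorem of \cite{KTW} for an excluded clique supplies, along with its surface $\Sigma$, a large grid that carries the handles and crosscaps of $\Sigma$ in some uncontrolled order. The difficulty is to show, with an explicit bound, that this grid has an $H$-minor whenever $H$ can be embedded in $\Sigma$.

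In \cite{TW} the grid is brought into a standard form by a series of reroutings, and then the universality theorem of Gavoille and Hilaire \cite{GH} is applied. That theorem in turn needs canonical systems of loops which cross an embedded graph only a few times \cite{LPVV,FHM}. In \cite{GSW} the reroutings are avoided by a version of the theorem for arbitrary signatures \cite[Theorem~2]{GH}, which needs Negami's bound on joint crossing numbers \cite{Negami,FHM}.

Section~\ref{sec:grids} replaces all of this by a direct argument, in which $H$ is never overlaid with a prescribed system of curves. For example, three pairwise interlaced loops on the torus have the word
\[
xyzx^{-1}y^{-1}z^{-1}=(xy)(zy)(xy)^{-1}(zy)^{-1}.
\]
We read the right-hand side as the instruction to send $x,y$ through one band of a handle and $z,y$ through the other. Any identity of this kind can be read in the same way. The letters that cancel form a non-crossing matching, which fits into a planar grid, and they automatically join the two ends of each edge. The reroutings and the crossing bounds thereby reduce to three identities that can be checked by multiplying out.

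Sections~\ref{sec:tools} and~\ref{sec:local} state what we take from \cite{KTW} and deduce Theorem~\ref{thm:main}. Section~\ref{sec:global} adds the global version, which includes the theorem on excluded Dyck-grids \cite[Proposition~1.5]{TW}. We do not treat the algorithmic results of \cite{TW}.

\paragraph{Origins of the ideas.}
The plan of combining \cite{KTW} with a universal grid is due to Thilikos and Wiederrecht, and polynomial universality for arbitrary signatures is known from \cite{GH,GSW}. Our three identities are the classical steps in the classification of surfaces and of quadratic words \cite{Dyck,Brahana,LS}. Products of commutators and squares with short entries appear in \cite{LM,KV}, and the interplay between cancellation and surfaces is familiar from \cite{Culler}. What we add is the observation that such a product directly describes a minor model in the grid.

\section{Preliminaries}\label{sec:prelim}

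We write $[n]=\{1,\dots,n\}$. Graphs are finite, and simple unless loops are mentioned; a loop adds two to the degree. A \emph{model} of $H$ in $G$ consists of pairwise disjoint connected \emph{branch sets} in $G$, one for each vertex of $H$, such that the branch sets of distinct adjacent vertices are joined by an edge.

\paragraph{Surfaces.}
Surfaces are closed and connected, and drawings are piecewise linear. The sphere with $\hh$ handles and $\cc$ crosscaps is denoted by $\Sigma^{(\hh,\cc)}$. Its \emph{Euler genus} is $2\hh+\cc$, and it is orientable exactly when $\cc=0$. A \emph{signature} is a finite sequence $\tau$ each of whose terms is ``handle'' or ``crosscap''. If these occur $\hh$ and $\cc$ times, we put $\Sigma^\tau=\Sigma^{(\hh,\cc)}$ and call $2\hh+\cc$ the Euler genus of $\tau$.

\paragraph{Words.}
A \emph{letter} is a symbol or its inverse, a \emph{word} $w$ is a sequence of letters, and $|w|$ is its length. Words need not be reduced, and equations between words hold in the free group. We write $[U,V]=UVU^{-1}V^{-1}$. A \emph{$\tau$-product} is a product with one factor for each term of $\tau$, in order: a commutator $[U,V]$ for a handle and a square $Z^2$ for a crosscap. The words $U,V,Z$, which may be empty, are its \emph{entries}.

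A family of pairwise disjoint non-empty sets of integers is \emph{non-crossing} if there are no $i<j<i'<j'$ with $i,i'$ in one set and $j,j'$ in another. A word that equals $1$ can be erased by repeatedly deleting two adjacent inverse letters. The pairs of positions deleted together form a non-crossing perfect matching, which we call a \emph{cancellation matching}.

\section{Surface grids: Universal graphs from words}\label{sec:grids}

\begin{definition}[Surface grid]
Let $\tau$ be a signature of Euler genus $g$. To construct $\SG$, start with the planar grid with $k$ rows and $(2g+1)k$ columns. Skip the first $k$ columns and then, following $\tau$, give the next $4k$ columns to each handle and the next $2k$ columns to each crosscap. If the columns of a term are $s+1,s+2,\dots$, its \emph{links} are, for $j\in[k]$, the pairs
\begin{align*}
&\{s+j,\ s+3k+1-j\}\ \text{ and }\ \{s+k+j,\ s+4k+1-j\} &&\text{for a handle,}\\
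&\{s+j,\ s+k+j\} &&\text{for a crosscap.}
\end{align*}
For every link $\{j,j'\}$, add an edge between the vertices $(1,j)$ and $(1,j')$ of the first row.
\end{definition}

Every mixed surface grid of order $k$ in the sense of \cite{TW}, and in particular every Dyck-grid, has the corresponding $\SG$ as a minor. The goal of this section is the following theorem.

\begin{theorem}\label{thm:universal}
Let $\tau$ be a signature of Euler genus $g$. Let $H$ be a connected graph with $m\geq1$ edges, loops allowed, that can be embedded in $\Sigma^\tau$. If $k\geq48(g+1)^3m$, then $\SG$ contains a model of $H$ in which the branch set of each vertex $v$ has $\deg(v)$ vertices in distinct rows and distinct columns.
\end{theorem}

\subsection{Three identities}

An \emph{arc system} in a surface consists of a closed disk $\Delta$ and finitely many pairwise disjoint arcs, each meeting $\Delta$ exactly in its two ends. Give every arc its own symbol and a transverse direction. Walk once around the boundary of $\Delta$. At each end of an arc $x$, write $x$ if the walk follows the transverse direction of the arc, and $x^{-1}$ otherwise. The result is a \emph{word of the arc system}. Every symbol occurs in it twice, and reversing the walk inverts the word.

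\begin{lemma}\label{lem:normal}
Let $w$ be a word of an arc system in $\Sigma$. Then there are $\hh,\cc$ with $\Sigma\cong\Sigma^{(\hh,\cc)}$ such that
\[
w=[U_1,V_1]\cdots[U_\hh,V_\hh]\,Z_1^2\cdots Z_\cc^2
\]
with entries of length at most $2|w|$.
\end{lemma}

\begin{proof}
We use induction on $|w|$. Consider a thin band along an arc. If the two ends of the arc are read with equal exponents, then one side of the band joins the points just before the two ends and the other joins the points just after them, so the band is twisted. If the exponents are opposite, then each side joins the point just before one end to the point just after the other, so the band is untwisted. Below, $x,y$ are letters and $A,\dots,E$ are subwords.

Suppose that $w$ is spelled $AxBxC$. The union of $\Delta$ and the band of $x$ is a M\"obius strip. Its boundary runs along $A$, backwards along $B$, and then along $C$. Replace the strip by a disk. The other arcs now form an arc system with word $AB^{-1}C$, in a surface from which $\Sigma$ is obtained by adding a crosscap. The claim follows by induction from
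\begin{equation}\label{eq:crosscap}
AxBxC=AB^{-1}C\cdot(C^{-1}BxC)^2.
\end{equation}

Suppose that $w$ is spelled $AxByCx^{-1}Dy^{-1}E$. The union of $\Delta$ and the bands of $x$ and $y$ is a torus with one hole. Its boundary runs along $A,D,C,B,E$ in this order. Replacing it by a disk gives an arc system with word $ADCBE$, in a surface from which $\Sigma$ is obtained by adding a handle. The claim follows by induction from
\begin{equation}\label{eq:handle}
AxByCx^{-1}Dy^{-1}E=\bigl[\,Ax(ADC)^{-1},\ ADCBy(AD)^{-1}\,\bigr]\cdot ADCBE.
\end{equation}

In the remaining case every symbol occurs with both exponents and no two symbols interlace. Cancelling innermost pairs shows that $w=1$, and we take all entries to be empty.
\end{proof}

The third identity is Dyck's relation, which trades three crosscaps for a handle and a crosscap:
\begin{equation}\label{eq:dyck}
X^2Y^2Z^2=\bigl[\,X^2YX^{-1},\ XYZX^{-1}\,\bigr]\cdot(XYZ)^2.
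\end{equation}
It lets us prescribe the signature.

\begin{lemma}\label{lem:signature}
Let $\tau$ be a signature of Euler genus $g$. Every word $w$ of an arc system in $\Sigma^\tau$ equals a $\tau$-product with entries of length at most $24g^2|w|$.
\end{lemma}

\begin{proof}
Take the product from Lemma~\ref{lem:normal}, so that $2\hh+\cc=g$, and put $\ell=2|w|$. If $\Sigma^\tau$ is orientable, we are done. Otherwise $\cc\geq1$ and $\tau$ contains a crosscap.

We first remove the commutators. Given $U,V,T$, put
\[
X=V^{-1}T,\qquad Y=X^{-2}UX,\qquad Z=X^{-1}U^{-1}XT.
\]
Then $X^2YX^{-1}=U$, $XYZ=T$, and $XYZX^{-1}=V$, so $[U,V]\,T^2=X^2Y^2Z^2$ by \eqref{eq:dyck}. Apply this $\hh$ times, always to the last commutator and the first square. Each $T$ and each $X$ that occurs is a product of at most $\hh+1\leq g$ original entries or their inverses, so each $Y$ and each $Z$ has length at most $4g\ell$. Hence $w$ equals a product of $g$ squares whose entries have total length at most $L=4g^2\ell$.

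Since $3L=24g^2|w|$, it remains to prove the following claim. \emph{If a signature $\sigma$ of Euler genus $n$ contains a crosscap, then every product of $n$ squares with entries of total length at most $L$ equals a $\sigma$-product with entries of length at most $3L$.}

We use induction on the number of terms of $\sigma$, the case of one term being trivial. If there are more, we can delete the first or the last term and still have a crosscap. Taking inverses reverses the signature of a product and preserves the lengths of its entries, so we may assume that it is the first. If this term is a crosscap, split off the first square. If it is a handle, then $n\geq3$; apply \eqref{eq:dyck} to the first three squares and split off the commutator, whose entries have length at most $3L$. In both cases the entries of the remaining squares have total length at most $L$, and induction applies.
\end{proof}

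\subsection{Proof of Theorem~\ref{thm:universal}}

In a planar grid, number the rows $1,2,\dots$ starting from a \emph{base row}. The \emph{comb of height $q$} on a set $J$ of columns is the tree formed by the columns of $J$ between rows $1$ and $q$, together with row $q$ between columns $\min J$ and $\max J$.

\begin{lemma}\label{lem:combs}
Let $J_1,\dots,J_p$ be a non-crossing family, listed by non-decreasing value of $\max J_i-\min J_i$. Then combs on $J_1,\dots,J_p$ of strictly increasing heights are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $i<i'$. If the two combs meet, then $J_{i'}$ has an element between $\min J_i$ and $\max J_i$. As the family is non-crossing, all of $J_{i'}$ lies strictly between these two numbers. This contradicts the order of the list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
\emph{The word.} Embed $H$ in $\Sigma^\tau$, and let the disk $\Delta$ be a thin neighbourhood of a spanning tree. Push the middle of each tree edge slightly out of $\Delta$. The parts of the edges outside $\Delta$ now form an arc system with one arc for every edge. Let $w$ be a word of this system, with the edges as symbols, so that $|w|=2m$. Inside $\Delta$ there remain disjoint stars, one for each vertex $v$. Hence the sets $J_v\subseteq[2m]$ of positions at which these stars reach the boundary are non-crossing, and $|J_v|=\deg(v)$.

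By Lemma~\ref{lem:signature}, $w^{-1}$ equals a $\tau$-product $F$ with entries of length at most $48g^2m\leq k$. We write the unreduced word $wF$ on the columns of $\SG$, leaving some columns blank. The word $w$ goes on the first $2m$ columns. Consider a term of $\tau$ with columns $s+1,s+2,\dots$.
\begin{itemize}
\item If its factor is $[U,V]$, put the $j$th letter of $U$ on column $s+j$ and the $j$th letter of $V$ on column $s+k+j$. Put their inverses on the columns linked to these.
\item If its factor is $Z^2$, put the $j$th letter of $Z$ on the linked columns $s+j$ and $s+k+j$.
\end{itemize}
From left to right the columns spell $wF$. We identify the positions of $wF$ with their columns.

\emph{Two matchings.} Since $wF=1$, it has a cancellation matching $\mathcal{M}$, and $|\mathcal{M}|\leq m+48g^3m$. The links between non-blank columns form a second matching $\mathcal{L}$, which covers exactly the positions of $F$. So the multigraph formed by $\mathcal{M}$ and $\mathcal{L}$ is a disjoint union of cycles and paths, and the ends of the paths are exactly the positions of $w$. Both matchings pair only positions with the same symbol, and each symbol occurs twice in $w$. Therefore, for every edge $e$ of $H$, one of these paths, say $\pi_e$, joins the two positions of $e$ in $w$.

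\emph{The model.} Split the grid into an upper part, with rows $1,\dots,4m$ and base row $4m$, and a lower part, with rows $4m+1,\dots,k$ and base row $4m+1$. As $H$ has at most $2m$ vertices, Lemma~\ref{lem:combs} gives pairwise disjoint combs $T_v$ on the sets $J_v$ in the upper part, all of height greater than $2m$. Since $\deg(v)\leq2m$, the comb $T_v$ has $\deg(v)$ vertices in distinct rows and distinct columns.

The lower part has $k-4m\geq|\mathcal{M}|$ rows. So Lemma~\ref{lem:combs} gives pairwise disjoint paths in it that join $(4m+1,j)$ to $(4m+1,j')$ for all $\{j,j'\}\in\mathcal{M}$. For $\{j,j'\}\in\mathcal{L}$, join $(4m+1,j)$ to $(4m+1,j')$ by going up column $j$, along the edge of the link, and down column $j'$. These paths avoid the combs $T_v$, which lie in the first $2m$ columns.

In this way the $\pi_e$ become pairwise disjoint paths of $\SG$ that avoid all $T_v$. If $e=uv$, the ends of the path of $e$ are adjacent to $T_u$ and $T_v$ respectively. Adding each such path to one of its two combs gives the model.
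\end{proof}

\begin{corollary}\label{cor:universal}
Let $\tau$ have Euler genus $g$, and let $k\geq48(g+1)^3t^2$. Every graph on at most $t$ vertices that can be embedded in $\Sigma^\tau$ has a model in $\SG$ in which each branch set has $t$ vertices in distinct rows and distinct columns.
\end{corollary}

\begin{proof}
Embed the graph. While it is disconnected, join two components by an edge inside a face. Then add $\lceil t/2\rceil$ small loops at every vertex. The result has minimum degree at least $t$ and at most $\binom t2+t(t+1)/2=t^2$ edges, so Theorem~\ref{thm:universal} applies.
\end{proof}

\section{Tools from the theory of graph minors}\label{sec:tools}

\subsection{Walls and torsos}

For $r\geq3$, take the grid with $r$ rows and $2r$ columns, delete the edges $(i,j)(i+1,j)$ with $i+j$ even, and then delete the vertices of degree one. An \emph{$r$-wall} is a subdivision of this graph, and its \emph{nails} are the vertices present before subdividing. Its $i$th \emph{row} is the path that comes from row $i$ of the grid, and its $j$th \emph{column} is the path that comes from the subgraph induced by columns $2j-1$ and $2j$. A \emph{crossing} is the intersection of a row and a column. Every nail lies in a crossing, and every crossing has one or two nails. A \emph{subwall} of $W$ is a wall whose rows are subpaths of distinct rows of $W$ and whose columns are subpaths of distinct columns. We say that $W$ \emph{grasps} a model of $H$ if every branch set contains $|V(H)|$ crossings from distinct rows and distinct columns.

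For $B\subseteq V(G)$, the \emph{torso} $\torso{B}$ is obtained from $G[B]$ by turning the neighbourhood $N(K)$ of each component $K$ of $G-B$ into a clique. Write $G+Z$ for $G$ with the set $Z$ turned into a clique. We use two immediate facts.
\begin{itemize}
\item[(T1)] $G$ arises from $\torso{B}$ by clique sums with the graphs $G[K\cup N(K)]+N(K)$.
\item[(T2)] If $\torso{B}$ is $a$-almost embeddable, then $\torso{B\cup Z}$ and $\torso{B\cup Z}+Z$ are $(a+|Z|)$-almost embeddable in the same surface with no larger breadth. Indeed, deleting $Z$ from either graph leaves a subgraph of $\torso{B}$.
\end{itemize}

\subsection{$\Sigma$-decompositions}

A \emph{$\Sigma$-decomposition} of $G$ is a drawing of $G$ in $\Sigma$, with crossings allowed, together with a family of closed disks called \emph{cells}. The cells have disjoint interiors and meet each other only in vertices, their boundaries meet the drawing only in vertices, and every edge, apart from its ends, lies in the interior of a cell. A \emph{node} is a vertex that lies in the interior of no cell. A \emph{vortex} is a cell with at least four nodes on its boundary, and the \emph{breadth} is the number of vortices. The \emph{depth} is the largest number of disjoint paths, drawn in one vortex, that join two disjoint intervals of its boundary.

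\begin{proposition}[\cite{RS9,KTW}]\label{prop:linear}
Let $v_1,\dots,v_n$ be the nodes, in cyclic order, of a vortex in a $\Sigma$-decomposition of depth at most $\mu$. The graph drawn in this vortex has a path decomposition $(X_1,\dots,X_n)$ with $v_i\in X_i$ and $|X_i\cap X_{i+1}|\leq\mu$ for all $i$.
\end{proposition}

\begin{definition}[Frame]
Let $\tau$ have Euler genus $g$. A \emph{$\tau$-frame of order $k$} consists of disjoint cycles $C_1,\dots,C_k$, disjoint paths $P_1,\dots,P_{(2g+1)k}$, and disjoint \emph{link paths}, one for each link of $\SG$, such that
\begin{itemize}
\item each $P_j$ starts on $C_1$ and meets $C_1,\dots,C_k$ in this order, each of them in a path,
\item each $C_i$ meets $P_1,P_2,\dots$ in this cyclic order, and
\item the path of the link $\{j,j'\}$ joins the first vertices of $P_j$ and $P_{j'}$, and is otherwise disjoint from all the cycles and from $P_1,P_2,\dots$.
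\end{itemize}
The frame \emph{overlays} a wall if distinct rows can be assigned to the $C_i$, and distinct columns to the $P_j$, so that each $C_i\cap P_j$ contains the corresponding crossing.
\end{definition}

The next statement is the part that we need of the structure theorem on which \cite{TW} is also based. It makes no claim about which graphs can be embedded in the surface.

\begin{proposition}[{\cite[Theorem~11.4]{KTW}}]\label{prop:ktw}
Let $k\geq t\geq1$ and $r\geq5$ be integers, and put
\[
\mu=\Bigl\lfloor\frac{2k}{10^5t^{26}}\,t^{10^7t^{26}}\Bigr\rfloor,\qquad R=49152\,t^{24}(r+4k)+\mu.
\]
Let $W$ be an $R$-wall in a graph $G$ that grasps no model of $K_t$. Then there are a set $A$ of at most $\mu$ vertices, a signature $\tau$ with at most $\binom{t+1}{2}$ terms, and a $\Sigma^\tau$-decomposition $\delta$ of $G-A$ of breadth at most $2t^2$ and depth at most $\mu$, such that
\begin{itemize}
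\item[(a)] at least $r$ rows of $W$ contain a node of $\delta$, and
\item[(b)] $G-A$ contains a $\tau$-frame of order $k$ that overlays a subwall of $W$.
\end{itemize}
\end{proposition}

Since the original is phrased differently, we explain how to read off this form. The notation of \cite{KTW}, which is reproduced in \cite[Section~5]{TW}, is used only in the following list. With $M=s_2=2k$, the theorem yields a $\Sigma$-configuration $(W_1,W_0,\delta_0,c_0,c_1,\Delta_0,\mathcal{C}_1,\mathcal{C}_2,\mathcal{P}_1,\mathcal{P}_2,\gamma)$ of $G-A$.
\begin{itemize}
\item Only $c_0$ and $c_1$ can be vortices of $\delta_0$. The first has a vortex-free rendition in which the $r$-subwall $W_0$ is flat, and the second has a rendition of breadth at most $2t^2$ and depth at most $\mu$. Substituting these gives $\delta$. By flatness, no row of $W_0$ lies in the interior of one cell, which gives~(a).
\item The paths of $\mathcal{P}_1\cup\mathcal{P}_2$ leave the boundary of $c_0$ and are orthogonal to the nest $\mathcal{C}_2$. Let $C_k,\dots,C_1$ be the first $k$ cycles they meet, and cut off each path at its last vertex on $C_1$. Every $C_i$ meets these shortened paths in the order in which they leave $c_0$. Otherwise four of them and two subpaths of $C_i$ would form a cross that avoids the vortex of a cylindrical rendition.
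\item The set $\gamma$ provides a handle transaction for each handle and a crosscap transaction for each crosscap, all of thickness $2k$. Their ends lie in pairwise disjoint segments of the boundary of $c_0$, and one more segment holds the ends of the $2k$ paths of $\mathcal{P}_1$. The order of the segments after this one defines $\tau$. Keep $k$ paths of $\mathcal{P}_1$, of each crosscap transaction, and of each of the two bundles of each handle transaction, so that the ends follow the pattern of $\SG$. (If a segment begins in the middle of a bundle, choose from the larger part.)
\item The transactions are disjoint from each other and from $\mathcal{P}_1$, and they are coterminal with $\mathcal{P}_2$ up to the last cycle of the nest. So each of their paths consists of two shortened paths and a middle part that is internally disjoint from $C_1,\dots,C_k$. The shortened paths that we kept, reversed, are the $P_j$, and the middle parts are the link paths. This frame overlays $W_1$ because $(\mathcal{P}_1\cup\mathcal{P}_2,\mathcal{C}_2)$ does, which gives~(b).
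\end{itemize}

\section{The local structure theorem}\label{sec:local}

We prove Theorem~\ref{thm:main} for all graphs on at most $t$ vertices at once.

\begin{theorem}\label{thm:local}
There are functions $f(t),R(t)\in2^{\poly(t)}$ with the following property. If an $R(t)$-wall $W$ in a graph $G$ grasps no model of $K_t$, then there are a surface $\Sigma$ and a set $B\subseteq V(G)$ such that
\begin{itemize}
\item[(i)] $W$ grasps a model of every graph on at most $t$ vertices that can be embedded in $\Sigma$,
\item[(ii)] $\torso{B}$ is $f(t)$-almost embeddable in $\Sigma$ with breadth at most $2t^2$, and
\item[(iii)] $B$ contains all nails of $W$, and every component of $G-B$ has fewer than $R(t)$ neighbours.
\end{itemize}
\end{theorem}

Part~(i) is where Section~\ref{sec:grids} is used. The other two parts are the usual passage from a $\Sigma$-decomposition to a torso, as in \cite{RS16,DKMW,HJ}.

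\begin{proof}
Put $k=48(t^2+t+1)^3(t+4)^2$, let $\mu$ be as in Proposition~\ref{prop:ktw}, and put $a=3\mu+3$ and $r=3a^2$. Let $R(t)$ be the resulting value of $R$, and let $f(t)=2\mu+2R(t)^2$. Both are in $2^{\poly(t)}$. Take $A$, $\tau$, and $\delta$ from Proposition~\ref{prop:ktw}, and let $\Sigma=\Sigma^\tau$. Its Euler genus is at most $t^2+t$.

(i) Let the frame in~(b) overlay the subwall $W_1$. Contracting each $C_i\cap P_j$ to a vertex $(i,j)$ turns the frame into a graph that contains a subdivision of $\SG$. Let $H$ have at most $t$ vertices and be embeddable in $\Sigma$. Apply Corollary~\ref{cor:universal} with $t+4$ in place of $t$, and undo the contractions. We obtain a model of $H$ in which each branch set contains $t+4$ crossings of $W_1$ from distinct rows and distinct columns. At most four of them lie in the first or last row or column of $W_1$, and the others are crossings of $W$.

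(ii) For each vortex, fix a path decomposition $(X_1,\dots,X_n)$ as in Proposition~\ref{prop:linear}. Let $B_0$ consist of $A$, the nodes, and all sets $X_i\cap X_{i+1}$ over all vortices. Each set $Y_i=X_i\cap B_0$ consists of $v_i$ and the vertices that $X_i$ shares with a neighbouring bag, so $|Y_i|\leq2\mu+1$. Call a set a \emph{piece} if it is one of the $Y_i$, or if it is the set of at most three nodes of a cell that is not a vortex.

A vertex outside $B_0$ lies in the interior of a cell, and in only one bag if that cell is a vortex. All its neighbours outside $A$ lie in that cell, or that bag, respectively. Hence the neighbourhood of each component of $G-B_0$ is contained in the union of $A$ and one piece, and has size at most $a$. It also follows that every edge of $\torso{B_0}-A$ has both ends in one piece. Draw the edges on the nodes of each non-vortex cell inside that cell, and use $(Y_1,\dots,Y_n)$ as the path decomposition of each vortex. This shows that $\torso{B_0}$ is $2\mu$-almost embeddable in $\Sigma$ with breadth at most $2t^2$. Let $B$ be $B_0$ together with the at most $2R(t)^2$ nails of $W$. Now (ii) follows from (T2).

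(iii) Let $K$ be a component of $G-B_0$. Since $|N(K)|\leq a<r$, some column avoids $N(K)$, and by~(a) so does some row that contains a node. The rows and columns avoiding $N(K)$ thus form a connected graph that contains a node, so this graph is disjoint from $K$. At most $a$ rows and $a$ columns remain, so $K$ contains at most $2a^2$ nails. Therefore every component of $G-B$ has at most $a+2a^2\leq r<R(t)$ neighbours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $W$ grasps no model of $H$. Then it grasps no model of $K_t$, so Theorem~\ref{thm:local} applies. By~(i), $H$ cannot be embedded in $\Sigma$. Put $G_W=\torso{B}$. The almost embedding is given by~(ii), and the clique sums by~(iii) and (T1). Finally, every subdivided edge of $W$ has its ends in $B$, and its vertices in $B$, taken in order, form a path of $G_W$. These paths together form a simplification of $W$.
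\end{proof}

\begin{remark}\label{rem:gsw}
The number $2t^2$ and the exponential bounds come only from Proposition~\ref{prop:ktw}. For $t\geq5$, \cite[Theorem~15.1]{GSW} is a counterpart of that proposition with polynomial bounds and at most $(t-3)(t-4)/2<t^2$ vortices. In \cite{GSW} the tight condition on the surface is then obtained from a polynomial universality statement for surface grids, based on \cite{GH}. Corollary~\ref{cor:universal} is polynomial and holds for every signature, so it can take the place of that statement too.
\end{remark}

\section{From the local to the global structure}\label{sec:global}

We finish with the standard argument of Robertson and Seymour \cite{RS10}, in the form used in \cite{DKMW}. A \emph{separation} of $G$ is a pair $(X,Y)$ of vertex sets with $G=G[X]\cup G[Y]$, and its \emph{order} is $|X\cap Y|$. A \emph{tangle of order $\theta$} is a set of separations that contains exactly one of $(X,Y)$ and $(Y,X)$ for each separation of order less than $\theta$, and has no three members $(X_i,Y_i)$ with $G[X_1]\cup G[X_2]\cup G[X_3]=G$.

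\begin{proposition}[{\cite[Lemma~14.6]{KTW}, with the grid theorem of \cite{CC}}]\label{prop:tangle}
There is a polynomial $\theta(R)\geq R$ such that, for every $R\geq3$ and every tangle $\mathcal{T}$ of order $\theta(R)$, there is an $R$-wall with a row inside $Y\setminus X$ for each $(X,Y)\in\mathcal{T}$ of order less than $R$.
\end{proposition}

\begin{theorem}\label{thm:global}
There is a function $f'(t)\in2^{\poly(t)}$ with the following property. Let $\mathcal{H}$ be a non-empty set of graphs on at most $t$ vertices. Every graph with no minor in $\mathcal{H}$ arises by clique sums from graphs that have at most $f'(t)$ vertices or are $f'(t)$-almost embeddable, with breadth at most $2t^2$, in a surface in which no member of $\mathcal{H}$ can be embedded.
\end{theorem}

\begin{proof}
Put $\theta=\theta(R(t))$ and $f'(t)=f(t)+4\theta$, and call the permitted summands \emph{basic}. Let $G$ have no minor in $\mathcal{H}$. We show by induction on $|V(G)|$ that $G+Z$ arises by clique sums from basic graphs whenever $|Z|\leq3\theta$. We may assume that $|V(G)|>3\theta$ and, as clique sums can delete edges, that $|Z|=3\theta$.

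It suffices to find $B'\supseteq Z$ such that $\torso{B'}+Z$ is basic and every component $K$ of $G-B'$ has fewer than $3\theta$ neighbours. Indeed, $K\cup N(K)$ then misses a vertex of $Z$, so induction applies to $G[K\cup N(K)]$ and the set $N(K)$, and (T1) finishes the proof.

If some separation $(X,Y)$ of order less than $\theta$ has $|Z\cap X|,|Z\cap Y|\geq\theta$, then $B'=Z\cup(X\cap Y)$ works. Otherwise the separations $(X,Y)$ of order less than $\theta$ with $|Z\cap X|<\theta$ form a tangle $\mathcal{T}$. Take an $R(t)$-wall from Proposition~\ref{prop:tangle}, take $\Sigma$ and $B$ from Theorem~\ref{thm:local}, and put $B'=B\cup Z$. By~(i), (ii), and (T2), $\torso{B'}+Z$ is basic. By~(iii), a component $K$ of $G-B$ has fewer than $R(t)$ neighbours and contains no row of the wall. Hence $(K\cup N(K),V(G)\setminus K)\in\mathcal{T}$, and $|Z\cap K|<\theta$. So every component of $G-B'$ has fewer than $R(t)+\theta<3\theta$ neighbours.
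\end{proof}

With $\mathcal{H}=\{H\}$ this is Proposition~\ref{prop:gmst} with $a\in2^{\poly(t)}$. Now let $\mathcal{H}$ consist of the two Dyck-grids $\mathscr{D}^{(\hh_1,0)}_k$ and $\mathscr{D}^{(\hh_2,\cc_2)}_k$ of \cite{TW}, where $\hh_2<\hh_1$ and $\cc_2\in\{1,2\}$. Each has at most $4(\hh_1+2)k^2$ vertices. We obtain \cite[Proposition~1.5]{TW}, with the bound $2^{\poly(\hh_1+k)}$ in place of $2^{2^{\mathcal{O}(\hh_1)}\poly(k)}$.

\end{document}
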